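\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}_p}
\newcommand{\E}{\mathbb{E}_p}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\giant}{\mathbf{C}_n}
\newcommand{\cluster}{\mathbf{C}_\infty}
\newcommand{\tension}{\mathcal{I}_p}
\newcommand{\Haus}{\mathrm{d}_H}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{A short proof of the isoperimetric shape theorem\\
for the planar giant component}
\author{Claude}
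\date{Autonomous unpublished manuscript}

\begin{abstract}
Gold proved that the rescaled Cheeger constant of the giant component of
supercritical bond percolation in a square converges almost surely, and that
the optimal subgraphs approach the optimizers of a continuum problem. We give
a short proof of both statements. The boundary of an optimal subgraph is
reduced to one path of first-passage percolation on the dual lattice, and four
points of this path at a time suffice to control it. The argument also
evaluates the limit: it is the time constant in a coordinate direction divided
by the density of the infinite cluster. Half of the square is a continuum
optimizer for every supercritical parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

The discrete isoperimetric problem asks how cheaply a graph can be cut in two.
For a finite graph $G$, the answer is recorded by the Cheeger constant
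\[
\Phi_G:=\min\left\{\frac{|\pa H|}{|H|}\;:\;H\subset G,\ 0<|H|\le |G|/2\right\},
\]
where subgraphs are identified with their vertex sets and $\pa H$ is the set of
edges of $G$ joining $H$ to its complement.

Our graphs come from bond percolation on $\Z^2$, in which edges are open
independently with probability $p$; see \cite{Grimmett} for background.
Throughout, $p>p_c=1/2$. There is then almost surely exactly one infinite open
cluster $\cluster$, and $\theta_p:=\prob(0\in\cluster)$ is positive.

\subsection{Benjamini's conjecture}
Let $B_n:=[-n,n]^2\cap\Z^2$. The \emph{giant component} $\giant$ is the largest
connected component of $\cluster\cap B_n$. Write $\Phi_n:=\Phi_{\giant}$, and
let $\cG_n$ be the family of subgraphs attaining this minimum. The order of
$\Phi_n$ is $1/n$ \cite{BM,MR}, and Benjamini conjectured that $n\Phi_n$ has a
deterministic limit. Biskup, Louidor, Procaccia and Rosenthal \cite{BLPR}
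proved a variant in which edges leaving the box count towards the boundary.
Gold \cite{Gold} proved the planar conjecture itself, together with a shape
theorem. These two results of Gold are our subject.

\subsection{The limiting variational problem}
Let $Q:=[-1,1]^2$. Let $\cR$ consist of the compact sets $R\subset Q$ with
non-empty interior whose boundary is a finite union of rectifiable Jordan
curves, meeting pairwise in $\cH^1$-null sets. Let $\beta_p$ be the boundary
norm of \cite{BLPR}, which we construct in Section~\ref{sec:norm}. With $n_x$
denoting a unit normal, put
\[
\tension(\pa R):=\int_{\pa R\cap(-1,1)^2}\beta_p(n_x)\,\cH^1(dx),
\qquad
\varphi_p:=\inf\left\{\frac{\tension(\pa R)}{\Leb(R)}\;:\;
R\in\cR,\ \Leb(R)\le2\right\},
\]
and let $\cR_p$ be the family of sets attaining the infimum.

We single out some explicit competitors. Define
\[
\mu_p:=\beta_p(1,0),\qquad
\kappa_p:=\max\{s\ge0:\beta_p(s,1)=\mu_p\}.
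\]
We shall see that $0\le\kappa_p\le1$. Let $\cS_p$ consist of the sets
\[
R_f:=\{x\in Q:x_1\le f(x_2)\},\qquad
f:[-1,1]\to\R\text{ is $\kappa_p$-Lipschitz},\quad\int_{-1}^1f=0,
\]
and their rotations by multiples of $\pi/2$. The choice $f=0$ gives the four
half-squares.

\subsection{Results}
Write $\|\cdot\|$ for the $\ell^\infty$-norm and $\Haus$ for the associated
Hausdorff distance.

\begin{thm}\label{thm:shape}
Let $p>1/2$. Then $\emptyset\ne\cS_p\subset\cR_p$, and $\prob$-almost surely
\[
\max_{G_n\in\cG_n}\ \inf_{S\in\cS_p}\Haus(n^{-1}G_n,S)
\xrightarrow[n\to\infty]{}0 .
\]
In particular, the same convergence holds with $\cR_p$ in place of $\cS_p$.
\end{thm}

\begin{thm}\label{thm:asym}
Let $p>1/2$. Then $\varphi_p=\mu_p\in(0,\infty)$, and $\prob$-almost surely
\[
\lim_{n\to\infty}n\Phi_n=\frac{\varphi_p}{\theta_p}.
\]
\end{thm}

These contain the two main theorems of \cite{Gold}. The additions are the
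formula $\varphi_p=\mu_p$ and the explicit family $\cS_p$.

\subsection{Outline}
The proof rests on one observation. A curve of $\ell^\infty$-length $\ell$ that
cuts off a corner of a square stays in the right triangle with legs $\ell$ at
that corner, so it cuts off area at most $\ell^2/2$. In $Q$, such a curve
therefore never improves on the straight cut, which has length $2$ and cuts off
area $2$. Since lattice symmetry gives $\beta_p\ge\mu_p\|\cdot\|$, the straight
cut is optimal for $\beta_p$ too. The observation only compares each point of
the curve with the two endpoints. It can thus be applied directly to a lattice
path, however irregular, and its equality case identifies the limit shapes.

Section~\ref{sec:norm} defines $\beta_p$ by first-passage percolation.
Section~\ref{sec:var} contains the deterministic geometry.
Section~\ref{sec:upper} bounds $\Phi_n$ from above by a nearly straight cut,
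and Section~\ref{sec:lower} proves the two theorems.

Besides basic percolation theory, the ergodic theorem and textbook analysis, we
import only the existence and positivity of the first-passage time constant. We
also need a classical lower-tail bound for passage times, and we prove it in
the appendix. No result of \cite{Gold} or \cite{BLPR} is used.

\subsection{Discussion and context}
The proof in \cite{Gold} describes a subgraph by right-most circuits,
approximates these by polygons while controlling holes and enclosed volume, and
develops an existence and stability theory for a family of continuum problems.
None of these steps is needed here. Right-most paths appear only in
Proposition~\ref{prop:same}, whose sole purpose is to show that our norm is the
one in Gold's statements.

In method, the closest earlier work is that of Benjamini and Mossel \cite{BM}.
To find the order of $\Phi_n$ in the plane, they reduced to a connected set
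with connected complement, viewed its boundary as a dual path, and applied a
first-passage estimate of Kesten. We follow this route and keep the sharp
constant. The link between planar cuts and dual passage times is older; see
Grimmett and Kesten \cite{GK}. Braides and Piatnitski \cite{BP} obtained a
first-passage surface tension in a $\Gamma$-limit for dilute spin systems, and
Gold \cite{Gold3} and Dembin \cite{Dembin} used norms defined by minimal
cutsets for related isoperimetric problems in higher dimensions. Yao \cite{Yao}
showed that the boundary norm equals the time constant for site percolation on
the triangular lattice. Proposition~\ref{prop:same} is the square-lattice
counterpart of his result.

It is noted in \cite{BLPR} that half of the square is optimal when $p=1$, and
the question of smaller $p$ is raised there. Theorem~\ref{thm:shape} shows that
it remains optimal for all $p>1/2$. In particular, $\cR_p$ does not consist
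only of quarter-Wulff shapes and their complements, as was conjectured in
\cite{Gold}: those sets are symmetric about a diagonal of $Q$, and a
half-square is not.

\subsection{Open problems}
\emph{(1)} Is $\kappa_p=0$ for all $p>1/2$? Equivalently, does the unit ball of
$\beta_p$ have no flat edge crossing a coordinate axis? If so, $\cS_p$ consists
of just the four half-squares.

\emph{(2)} Our proof is planar, and it does not address Benjamini's conjecture
in higher dimensions.

\section{The boundary norm}\label{sec:norm}

From now on we drop the subscript $p$ from $\beta,\mu,\kappa,\theta$, and we
put $N:=n+\frac12$. Thus $NQ$ is the union of the unit squares centered at the
points of $B_n$.

\subsection{Dual passage times}
The dual lattice has vertices $x^*:=x+(\frac12,\frac12)$, $x\in\Z^2$. The
\emph{cost} $t(\gamma)$ of a dual path $\gamma$ is the number of open edges it
crosses, and $T(x,y)$ is the least cost of a dual path from $x$ to $y$. This is
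first-passage percolation with weights in $\{0,1\}$, where the weight $0$ has
probability $1-p<p_c$. The following is therefore classical; see
\cite[Chapter 2]{ADH}, and \cite[Theorem 6.1]{Kesten} for positivity.

\begin{thm}\label{thm:fpp}
There is a norm $\beta$ on $\R^2$, invariant under permutations and sign
changes of the coordinates, such that for every $x\in\Z^2$ we have
$T(0^*,(kx)^*)/k\to\beta(x)$ almost surely and in $L^1$ as $k\to\infty$.
\end{thm}

We take this as the definition of $\beta$. As $(x_1,0)$ is the midpoint of
$(x_1,x_2)$ and $(x_1,-x_2)$, symmetry and the triangle inequality give
\begin{equation}\label{eq:norm}
\mu\|x\|\le\beta(x)\le2\mu\|x\| .
\end{equation}
Hence $\kappa\le1$. Since $s\mapsto\beta(s,1)$ is even and convex with minimum
$\mu$,
\begin{equation}\label{eq:cone}
\beta(x)\le\mu|x_2|\quad\Longleftrightarrow\quad|x_1|\le\kappa|x_2| .
\end{equation}

The next bound is due to Grimmett and Kesten \cite{GK,Kesten} along the axes,
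and appears for all directions in \cite[Theorem 3]{Ahlberg}. A proof is given
in the appendix.

\begin{prop}\label{prop:tail}
For each $\e>0$ there are $c_1,c_2>0$ such that for all dual vertices $x,y$,
\[
\prob\big(\beta(y-x)>(1+\e)T(x,y)\big)\le c_1e^{-c_2\|y-x\|}.
\]
\end{prop}

\begin{coro}\label{coro:chain}
Almost surely, the following holds for every $\e>0$ and all large $n$. If
$\gamma\subset NQ$ is a self-avoiding dual path or circuit, and $x_0,\dots,x_3$
are points occurring in this order on $\gamma$, then
\[
\sum_{i=1}^3\beta(x_i-x_{i-1})\le(1+\e)\,t(\gamma)+n^{1/4}.
\]
\end{coro}

\begin{proof}
Apply Proposition~\ref{prop:tail} and Borel--Cantelli to the $O(n^4)$ pairs of
dual vertices in $NQ$ at distance at least $n^{1/5}$. For large $n$, every pair
of dual vertices in $NQ$ then satisfies
$\beta(y-x)\le(1+\e)T(x,y)+2\mu n^{1/5}$. Move each $x_i$ to a nearby vertex of
$\gamma$, preserving the order, and sum over the three edge-disjoint subpaths
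between these vertices.
\end{proof}

\subsection{Comparison with right-most paths}
We recall the definition in \cite{BLPR}. At each intermediate vertex $x_i$ of a
walk $(x_0,\dots,x_m)$ in $\Z^2$, turn counter-clockwise from the oriented edge
$\langle x_i,x_{i-1}\rangle$ to $\langle x_i,x_{i+1}\rangle$. The oriented
edges passed strictly in between form the \emph{right boundary} of the walk.
The walk is \emph{right-most} if it repeats no oriented edge and uses no edge
of its right boundary. Let $b(u,v)$ be the least number of open edges in the
right boundary of an open right-most walk from $u$ to $v$. The norm of
\cite{BLPR} is $\lim_k b([0],[kx])/k$, where $[x]$ is a vertex of $\cluster$
nearest to $x$.

\begin{prop}\label{prop:same}
Almost surely, $|b(u,v)-T(u^*,v^*)|\le4$ for all distinct $u,v\in\cluster$.
Consequently $\beta$ is the norm of \cite{BLPR}.
\end{prop}

\begin{proof}
Write $T=T(u^*,v^*)$. Given a right-most walk from $u$ to $v$, follow the unit
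squares on its right. This gives a dual walk which crosses only edges of the
right boundary, and whose ends are within two steps of $u^*$ and $v^*$. Erasing
loops, we get $T\le b(u,v)+4$. Likewise $T\le b(v,u)+4$. It now suffices to
show that $b(u,v)+b(v,u)\le2T$.

Regard $\cluster$ as a plane graph. Its faces are bounded, because every box is
surrounded by a circuit of $\cluster$. Record the faces visited by a dual path
of cost $T$ from $u^*$ to $v^*$, and erase loops. We obtain distinct faces
$F_0,\dots,F_k$ with $k\le T$, $u\in\pa F_0$ and $v\in\pa F_k$, where $F_{i-1}$
and $F_i$ share an edge $e_i$. Delete $e_1,\dots,e_k$ in turn. Each edge
separates two distinct faces when it is deleted, so the graph stays connected,
and the $F_i$ merge into a single face.

The closed walk around this face, keeping the face on its right, is open and
right-most, and it visits $u$ and $v$. The only open edges in its right
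boundary are the $e_i$, each occurring at most once in each orientation.
Splitting the walk at $u$ and $v$ gives $b(u,v)+b(v,u)\le2k\le2T$.

Finally, for $x\in\Z^2$ the variables $\|[kx]-kx\|$ are identically
distributed, and $T$ is Lipschitz in each endpoint. So
$b([0],[kx])/k\to\beta(x)$ in probability. Two norms that agree on $\Z^2$ are
equal.
\end{proof}

\section{The variational problem}\label{sec:var}

\subsection{Cuts of the square}

\begin{defn}
A \emph{cut} is a piecewise smooth simple curve $\lambda\subset Q$ which is
either closed and disjoint from $\pa Q$, or meets $\pa Q$ exactly in its two
endpoints. Its two \emph{pieces} are the closures of the components of
$Q\setminus\lambda$. We write $D(\lambda)$ for its $\ell^\infty$-diameter, and
define its \emph{span} by
\[
\ell(\lambda):=\frac1\mu\max\sum_{i=1}^3\beta(x_i-x_{i-1}),
\]
where the maximum is over points $x_0,\dots,x_3$ occurring in this order on
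$\lambda$, repetitions allowed. A closed cut starts and ends at a fixed base
point.
\end{defn}

By \eqref{eq:norm}, $D(\lambda)\le\ell(\lambda)$. Also, $\mu\ell(\lambda)$ is
at most the $\beta$-length of $\lambda$.

\begin{lem}\label{lem:key}
Let $\lambda$ be a cut with diameter $D$ and span $\ell$. Then one of its
pieces has area at most
\[
D\Big(\ell-\frac D2\Big)=\frac{\ell^2}2-\frac{(\ell-D)^2}2 .
\]
If $D<2$, one of its pieces lies in a compact convex set of at most this area.
\end{lem}

\begin{proof}
If $D=2$, the bound equals $2\ell-2\ge2$, and there is nothing to prove. Let
$D<2$, so that $\lambda$ does not join opposite sides of $Q$. If $a,b$ are its
endpoints, then \eqref{eq:norm} gives
\begin{equation}\label{eq:ellipse}
\|z-a\|+\|z-b\|\le\ell\qquad\text{for all }z\in\lambda .
\end{equation}

\emph{Case I: $\lambda$ is closed.} Take $x_0=x_3$ to be the base point and let
$x_1,x_2$ realize the diameter. This shows $\ell\ge2D$. The inner piece lies in
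a square of area $D^2\le D(\ell-D/2)$.

\emph{Case II: $a$ and $b$ lie on one side of $Q$.} By \eqref{eq:ellipse},
$\lambda$ stays within distance $\ell/2$ of this side. So the piece bounded by
$\lambda$ and the segment $[a,b]$ lies in a rectangle of area
$D\ell/2\le D(\ell-D/2)$.

\emph{Case III: $a$ and $b$ lie on adjacent sides.} Choose coordinates in which
the square is $[0,2]^2$, with $a$ on the first axis and $b$ on the second.
Every $z\in\lambda$ has $z_2\le\|z-a\|$ and $z_1\le\|z-b\|$. Thus $\lambda$
lies in the trapezoid
\[
\{z:\ 0\le z_1\le D,\ z_2\ge0,\ z_1+z_2\le\ell\},
\]
whose area is $D(\ell-D/2)$. The trapezoid also contains the segments $[0,a]$
and $[0,b]$, and hence the piece that they bound together with $\lambda$.
\end{proof}

To handle several cuts at once, we use parity. Say that cuts
$\lambda_1,\dots,\lambda_k$ \emph{bound} a set $E\subset Q$ if any two of them
meet in finitely many points, their union is the boundary of $E$ relative to
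$Q$, and $\mathbf 1_E$ changes value whenever one of them is crossed.

\begin{lem}\label{lem:parity}
Let $\lambda_1,\dots,\lambda_k$ bound $E$. Two points off these cuts that are
separated by none of them lie both in $E$ or both outside $E$. Hence, if $A_i$
is either piece of $\lambda_i$, then $\bigcup_iA_i$ contains $E$ or
$Q\setminus E$.
\end{lem}

\begin{proof}
A generic path between the two points crosses each $\lambda_i$ an even number
of times. For the second claim, note that no $\lambda_i$ separates two points
outside $\bigcup_iA_i$.
\end{proof}

\subsection{The optimal value}
If $f:[-1,1]\to\R$ is $1$-Lipschitz, then
\begin{equation}\label{eq:lip}
\Big|f(s)-\frac12\int_{-1}^1f\Big|\le\frac12\int_{-1}^1|s-r|\,dr
=\frac{1+s^2}2<1\qquad\text{for }|s|<1 .
\end{equation}
So when $R_f\in\cS_p$, the curve $x_1=f(x_2)$ meets $\pa Q$ only at its ends.
It follows that each $S\in\cS_p$ has area $2$, is bounded by a rectifiable
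Jordan curve, and is the closure of its interior. In particular,
\begin{equation}\label{eq:full}
\text{if $A\subset S\in\cS_p$ is closed and $\Leb(A)\ge2$, then $A=S$.}
\end{equation}

\begin{prop}\label{prop:value}
We have $\varphi_p=\mu$ and $\cS_p\subset\cR_p$.
\end{prop}

\begin{proof}
For $R_f\in\cS_p$, symmetry and \eqref{eq:cone} give
$\tension(\pa R_f)=\int_{-1}^1\beta(f'(s),1)\,ds=2\mu$. It remains to show that
$\tension(\pa R)\ge\mu h(R)$ for every $R\in\cR$, where
$h(E):=\min\{\Leb(E),4-\Leb(E)\}$. We use the standard method of smoothing and
slicing.

Let $u:\R^2\to[0,1]$ be smooth. By Sard's theorem, for almost every $s$ the set
$Q\cap\{u=s\}$ is a finite disjoint union of cuts bounding $Q\cap\{u>s\}$. By
Lemma~\ref{lem:key}, the smaller piece of a cut of span $\ell$ has area at most
$\min\{2,\ell^2/2\}\le\ell$. By Lemma~\ref{lem:parity}, $\mu h(Q\cap\{u>s\})$
is therefore at most the $\beta$-length of $Q\cap\{u=s\}$. Since $\beta$ takes
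the same value on a unit tangent and a unit normal, the coarea formula yields
\begin{equation}\label{eq:coarea}
\mu\int_0^1h(Q\cap\{u>s\})\,ds\le\int_Q\beta(\nabla u)\,dx .
\end{equation}

Now let $R\in\cR$. As $\cH^1(\pa R)<\infty$, the distributional gradient of
$\mathbf 1_R$ equals $\pm n_x\,\cH^1(dx)$ restricted to a subset of $\pa R$
\cite[Proposition 3.62 and Theorem 3.59]{AFP}. Let $\rho_\delta$ be a mollifier
supported in the disc of radius $\delta$, and put
$u_\delta(x):=(\mathbf 1_R*\rho_\delta)((1-2\delta)x)$. On $Q$, this function
depends only on $R\cap(-1,1)^2$, and Jensen's inequality gives
\[
\int_Q\beta(\nabla u_\delta)\,dx\le\frac{\tension(\pa R)}{1-2\delta}.
\]
As $\delta\to0$, we have $u_\delta\to\mathbf 1_R$ almost everywhere on $Q$. So
for $u=u_\delta$ the left side of \eqref{eq:coarea} tends to $\mu h(R)$.
\end{proof}

\subsection{The case of equality}
Convergence of compact sets always refers to $\Haus$. Recall that every
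sequence of non-empty compact subsets of $Q$ has a convergent subsequence.

\begin{lem}\label{lem:rigid}
Suppose that cuts $\lambda_j$ converge to $K$, and that their pieces $A_j,A_j'$
converge to $A,A'$. Suppose that $\ell(\lambda_j)\to2$, that $K$ has
$\ell^\infty$-diameter $2$, and that $A$ and $A'$ have area at least $2$. Then
$A,A'\in\cS_p$.
\end{lem}

\begin{proof}
\emph{Step I: ($K$ is a graph)} After a rotation, $K$ contains a point $a$ on
the bottom of $Q$ and a point $b$ on the top. Let $x,y\in K$. Approximate
$a,b,x,y$ by points of $\lambda_j$, and pass to a subsequence along which these
occur on $\lambda_j$ in a fixed order. In the limit we get a polygonal line
through $a,b,x,y$, in some order, whose three increments $w^1,w^2,w^3$ satisfy
\[
2\mu\le\mu\sum_i|w^i_2|\le\sum_i\beta(w^i)\le2\mu .
\]
Equality holds throughout. So the height is monotone along the line, and
$\beta(w^i)=\mu|w^i_2|$ for each $i$. Summing over the increments between $x$
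and $y$ gives $\beta(y-x)\le\mu|y_2-x_2|$, that is,
$|y_1-x_1|\le\kappa|y_2-x_2|$ by \eqref{eq:cone}. As $K$ is connected, it
contains a point at every height. Therefore $K=\{(f(s),s):|s|\le1\}$ for a
$\kappa$-Lipschitz function $f:[-1,1]\to[-1,1]$.

\emph{Step II: (The pieces)} Rotating by $\pi$ if necessary, assume
$\int f\le0$. By \eqref{eq:lip} we have $f<1$ on $(-1,1)$, so
$V:=\{x\in Q:x_1>f(x_2)\}$ is connected. Clearly $A\cup A'=Q$. Also
$A\cap A'\subset K$, because every segment from $A_j$ to $A_j'$ meets
$\lambda_j$. Hence $V$ misses one of the closed sets $A,A'$, say $A$. Then
$A\subset R_f$, and
\[
2\le\Leb(A)\le\Leb(R_f)=2+\int_{-1}^1 f\le2 .
\]
Thus $R_f\in\cS_p$, and $A=R_f$ by \eqref{eq:full}. It follows that
$A'\subset V\cup K$. This set also belongs to $\cS_p$, so \eqref{eq:full} gives
$A'=V\cup K$.
\end{proof}

\section{The upper bound}\label{sec:upper}

\subsection{Lattice cuts}
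A \emph{lattice cut} is a self-avoiding dual path or circuit $\gamma$ such that
$\gamma/N$ is a cut. We transfer the terminology of Section~\ref{sec:var} to
$NQ$ by scaling. The pieces of $\gamma$ are unions of unit squares centered at
points of $B_n$. Let $m(\gamma)$ be the smaller of the numbers of vertices of
$\giant$ in the two pieces. Each edge of $\giant$ between the pieces is open
and is crossed by $\gamma$, so
\begin{equation}\label{eq:cheeger}
t(\gamma)\ge\Phi_n\,m(\gamma).
\end{equation}
Corollary~\ref{coro:chain} says that almost surely, for every $\e>0$ and all
large $n$, every lattice cut satisfies
\begin{equation}\label{eq:span}
\mu N\,\ell(\gamma/N)\le(1+\e)\,t(\gamma)+n^{1/4}.
\end{equation}

Given $U\subset B_n$, consider the dual edges crossing the edges, open or
closed, between $U$ and $B_n\setminus U$. Each dual vertex in the interior of
$NQ$ meets an even number of them, and each one on $\pa(NQ)$ meets at most one.
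They therefore split into edge-disjoint lattice cuts. We fix such a splitting
and call its members the \emph{cuts of $U$}. They bound the union of the unit
squares centered at the points of $U$.

\subsection{The density of the giant component}
The following fact is standard (compare \cite[Proposition 1.2]{BM}). We derive
it from \eqref{eq:span}.

\begin{lem}\label{lem:density}
Almost surely, $\nu_n:=N^{-2}\sum_{x\in\giant}\delta_{x/N}$ converges weakly to
$\theta$ times Lebesgue measure on $Q$.
\end{lem}

\begin{proof}
With $\cluster\cap B_n$ in place of $\giant$, this is the ergodic theorem,
applied to dilates of rectangles with rational corners. Put $r:=n^{1/4}/\mu$,
and let $W$ be the open square of points of $NQ$ at distance more than $r$ from
$\pa(NQ)$. It suffices to show that for large $n$, any $u,v\in\cluster\cap W$
are joined by an open path in $B_n$. Indeed, one component of
$\cluster\cap B_n$ then contains all but $o(n^2)$ of its vertices, and this
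component must be $\giant$.

Suppose that $v$ is not in the open cluster $U$ of $u$ within $B_n$. By
Lemma~\ref{lem:parity}, some cut $\gamma$ of $U$ separates $u$ from $v$. It has
cost zero, so its diameter is at most $r$ by \eqref{eq:span}. If $\gamma$ is a
circuit, it confines $u$ or $v$ to a finite cluster. Otherwise it touches
$\pa(NQ)$, so it misses $W$ and cannot separate $u$ from $v$. Both cases are
impossible.
\end{proof}

Applying the portmanteau theorem to closed neighborhoods of $A$, we see that
for compact subsets of $Q$, along any subsequence,
\begin{equation}\label{eq:usc}
A_n\to A\quad\Longrightarrow\quad\limsup_n\nu_n(A_n)\le\theta\Leb(A).
\end{equation}

\subsection{A nearly straight cut}

\begin{prop}\label{prop:upper}
Almost surely, $\limsup_n n\Phi_n\le\mu/\theta$.
\end{prop}

\begin{proof}
Fix $\e>0$, and choose $k$ with $\E T(0^*,(k,0)^*)<k(\mu+\e)$. For $j\in\Z$,
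let $\tau_j$ be the least cost of a dual path from $(jk,0)^*$ to $(jk+k,0)^*$
inside the strip $\{|x_2|\le w\}$. By monotone convergence, we can fix $w$ so
that $\E\tau_0<k(\mu+\e)$. The sequence $(\tau_j)$ is stationary and ergodic.

Concatenate the optimal paths for $|j|\le N/k+2$. For large $n$, the resulting
walk contains a lattice cut $\gamma$ that joins the left and right sides of
$NQ$ inside the strip. By the ergodic theorem,
$t(\gamma)\le(2+o(1))(\mu+\e)n$. The parts of $NQ$ above and below the strip
lie in different pieces of $\gamma$, so $m(\gamma)=(2\theta+o(1))n^2$ by
Lemma~\ref{lem:density}. Now use \eqref{eq:cheeger} and let $\e\to0$.
\end{proof}

\section{The lower bound and the limit shapes}\label{sec:lower}

Fix a configuration for which \eqref{eq:span}, Lemma~\ref{lem:density} and
Proposition~\ref{prop:upper} hold, and let $n$ be large. The rest of the
argument is deterministic. Note that $\Phi_n>0$, since $\giant$ is connected.

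\subsection{From optimizers to cuts}
Call a lattice cut $\gamma$ \emph{optimal} if $m(\gamma)>0$ and
$t(\gamma)=\Phi_nm(\gamma)$.

\begin{lem}\label{lem:reduce}
For each $G\in\cG_n$ there are optimal cuts $\gamma_1,\dots,\gamma_k$, with
$k\ge1$, such that $\sum_im(\gamma_i)=|G|$. If $k=1$, then $G$ is the set of
vertices of $\giant$ in one piece of $\gamma_1$.
\end{lem}

\begin{proof}
Let $\gamma_i$ range over the cuts of $G$. An open edge of $B_n$ with an
endpoint in $\giant$ is an edge of $\giant$, so $\sum_it(\gamma_i)=|\pa G|$.
Let $U_i$ be the set of vertices of $\giant$ in a piece of $\gamma_i$, chosen
so that $|U_i|=m(\gamma_i)$. By Lemma~\ref{lem:parity}, $\bigcup_iU_i$ contains
$G$ or $\giant\setminus G$, and both of these have at least $|G|$ vertices.
With \eqref{eq:cheeger}, this gives
\[
\Phi_n|G|=\sum_it(\gamma_i)\ge\Phi_n\sum_im(\gamma_i)\ge\Phi_n|G| .
\]
Hence $\sum_im(\gamma_i)=|G|$, and equality holds in \eqref{eq:cheeger} for
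each $i$. Discard the cuts with $m(\gamma_i)=0$; the others are optimal. If
only $\gamma_1$ remains, then $U_1$ has $|G|$ vertices and contains $G$ or
$\giant\setminus G$, so it equals one of them.
\end{proof}

\subsection{Limits of optimal cuts}

\begin{lem}\label{lem:large}
There is $c>0$ such that for large $n$, every optimal cut has
$m(\gamma)\ge cn^2$.
\end{lem}

\begin{proof}
Write $t=t(\gamma)$ and $m=m(\gamma)$. Since $t=\Phi_nm$ is a positive integer,
Proposition~\ref{prop:upper} gives $1\le t\le Cm/n$ for a constant $C$. In
particular $m\ge n/C$. The area of a piece is its number of lattice points, so
Lemma~\ref{lem:key} and \eqref{eq:span} give
\[
m\le\tfrac12\big(N\ell(\gamma/N)\big)^2\le C'(t^2+n^{1/2})
\le C'C^2\frac{m^2}{n^2}+C'n^{1/2}.
\]
For large $n$ the last term is at most $m/2$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:limit}
Let $\gamma_n$ be an optimal cut in $NQ$, for each $n$ in an infinite set.
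Along a subsequence, $t(\gamma_n)/n\to2\mu$, $m(\gamma_n)/n^2\to2\theta$, and
both pieces of $\gamma_n/N$ converge to members of $\cS_p$.
\end{prop}

\begin{proof}
Put $\lambda_n:=\gamma_n/N$. Pass to a subsequence along which
$\lambda_n\to K$, the pieces converge to $A$ and $A'$, and the following
bounded sequences converge:
\[
D(\lambda_n)\to D,\qquad\ell(\lambda_n)\to\ell,\qquad
\frac{t(\gamma_n)}{\mu N}\to\tau,\qquad\frac{m(\gamma_n)}{\theta N^2}\to v .
\]
Lemmas~\ref{lem:large} and~\ref{lem:density} give $0<v\le2$. We have
$\ell\le\tau$ by \eqref{eq:span}, and $\tau\le v$ by optimality and
Proposition~\ref{prop:upper}.

We claim that $v\le D(\ell-D/2)$. If $D=2$, the right side is at least $2$. If
$D<2$, then for large $n$ Lemma~\ref{lem:key} places a piece of $\lambda_n$ in
a compact convex set $P_n\subset Q$, with $\limsup\Leb(P_n)\le D(\ell-D/2)$.
Along a further subsequence $P_n\to P$. Area is continuous on compact convex
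sets, so \eqref{eq:usc} gives $v\le\Leb(P)\le D(\ell-D/2)$, as claimed.

Since $\ell\le v\le2$, we arrive at
\[
\ell\le\tau\le v\le\frac{\ell^2}2-\frac{(\ell-D)^2}2\le\frac{\ell^2}2\le\ell .
\]
All these inequalities are equalities. As $v>0$, this forces
$D=\ell=\tau=v=2$, which proves the first two assertions. By \eqref{eq:usc},
both $A$ and $A'$ have area at least $v=2$, and Lemma~\ref{lem:rigid} proves
the third.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Proposition~\ref{prop:value} gives $\varphi_p=\mu$, and $0<\mu<\infty$ because
$\beta$ is a norm. By Lemma~\ref{lem:reduce}, an optimal cut $\gamma_n$ exists
for each large $n$. By Proposition~\ref{prop:limit}, every subsequence of
$n\Phi_n=n\,t(\gamma_n)/m(\gamma_n)$ has a further subsequence tending to
$\mu/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
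The family $\cS_p$ contains the half-squares, and it lies in $\cR_p$ by
Proposition~\ref{prop:value}. Since $|\giant|/n^2\to4\theta$,
Proposition~\ref{prop:limit} shows that for large $n$, every optimal cut has
$m(\gamma)>|\giant|/4$. Hence $k=1$ in Lemma~\ref{lem:reduce}: each
$G_n\in\cG_n$ lies in a piece of an optimal cut $\gamma_n$ with
$m(\gamma_n)=|G_n|$.

Choose any $G_n\in\cG_n$, for $n$ in any infinite set. By
Proposition~\ref{prop:limit} and compactness, along a subsequence we have
$\nu_n(G_n/N)\to2\theta$ and $G_n/N\to G$, where $G$ is a closed subset of some
$S\in\cS_p$. Then $\Leb(G)\ge2$ by \eqref{eq:usc}, so $G=S$ by \eqref{eq:full}.
As $N/n\to1$, we conclude that every sequence of optimizers has a subsequence
along which $n^{-1}G_n$ converges to a member of $\cS_p$. This proves the
theorem.
\end{proof}

\appendix
\section{The lower tail of the passage time}

We use the usual block argument, in the spirit of \cite{GK,Kesten,Ahlberg}.

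\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Identify the dual lattice with $\Z^2$. It suffices to treat $T(0,x)$ for
$\|x\|$ large. Fix an integer $M>3$ with $(1+2/M)/(1-3/M)<1+\e$. For an integer
$s$ to be chosen, put $L:=Ms$ and tile the lattice by $s\times s$ blocks.

A \emph{step} is a path that ends when it first reaches distance $L$ from its
starting point. A block is \emph{bad} if some step starting in it has
displacement $w$ and cost less than $\beta(w)-\mu s$. Both $T(y,z)$ and
$\beta(z-y)$ are Lipschitz in $y$ and $z$. So Theorem~\ref{thm:fpp}, applied to
the pairs of points in a finite net, shows that
\[
\frac1L\max_{\|y\|,\|z\|\le2L}|T(y,z)-\beta(z-y)|\to0
\quad\text{in probability as }L\to\infty .
\]
Hence the probability $q$ that a given block is bad tends to $0$ as
$s\to\infty$.

Take a self-avoiding path of least cost from $y_0:=0$ to $x$. Given $y_i$, let
$x_i$ be the last vertex of the path in the block of $y_i$, and let $y_{i+1}$
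be the end of the step that follows the path from $x_i$. Stop at the first
index $k$ for which there is no such step, so that $\|x-x_k\|<L$. The $k$ steps
are edge-disjoint and start in distinct blocks, and $\|x\|\le2L(k+1)$. Put
$\Sigma:=\sum_{i<k}\beta(y_{i+1}-x_i)$. By \eqref{eq:norm}, $\Sigma\ge\mu Lk$
and
\[
\beta(x)\le\Sigma+2\mu s(k+1)+2\mu L\le(1+2/M)\Sigma+4\mu L .
\]
If at most $k/M$ of the $k$ starting blocks are bad, then
\[
T(0,x)\ge\Sigma-\mu sk-2\mu Lk/M\ge(1-3/M)\Sigma ,
\]
and so $\beta(x)\le(1+\e)T(0,x)$ once $\|x\|$ is large in terms of $L$.

There is a constant $H$, depending only on $M$, with two properties. Each
starting block has at most $H$ possible successors. Among any $j$ distinct
blocks, one can find at least $j/H$ whose states depend on disjoint sets of
edges. Therefore the probability that some possible sequence of $k$ starting
blocks contains more than $k/M$ bad ones is at most $(2H)^kq^{k/(MH)}$. Choose
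$s$ so that this is at most $2^{-k}$, and sum over $k\ge\|x\|/(2L)-1$.
\end{proof}

\end{document}
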